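\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\im}{{\rm Im}}
\newcommand{\lra}{\longrightarrow}

\title[Galois images and the Dwork family]
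{Images of $p$-adic Galois representations associated to the Dwork family and its exceptional rational fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a power of a prime $p\ge 5$. We determine all rational parameters $\psi\neq 1$ for which the $p$-adic Galois representation on the middle cohomology of the Dwork hypersurface
$$X_1^N+\cdots+X_N^N-N\psi X_1\cdots X_N=0$$
has image of infinite index in the image attached to the generic fibre. They are exactly $\psi=0$ and $\psi=-1$. For every other rational $\psi$ we deduce that the representation is semisimple and that the Tate conjecture holds for all tensor powers of the mirror motive. For $N=5$ it holds for all powers of the threefold itself.

We also prove an open image theorem for every smooth rational mirror quintic other than the Fermat fibre. In particular its Sato--Tate group is ${\rm USp}(4)$, as Fit\'e, Kedlaya and Sutherland predicted from computations.

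The geometric monodromy at the prime $p$ is a pro-$p$ group, so it is generated by arbitrary conjugates of the local monodromies. We find such conjugates in the inertia groups at primes of nodal reduction, working along a Kummer tower.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K\subset\bQ$ be a number field, put $G_K={\rm Gal}(\bQ/K)$, and fix an embedding $\bQ\hookrightarrow\C$. Consider a smooth projective family over a curve defined over $K$, and a prime $\ell$. The image of $G_K$ on the $\ell$-adic cohomology of a fibre is contained in the image attached to the generic fibre. Cadoret and Tamagawa \cite{CT} proved that it has finite index there for all but finitely many $K$-rational fibres. Their proof rests on Faltings' theorem and does not say which fibres are the exceptions. For elliptic curves the exceptions are the curves with complex multiplication, by Serre's theorem \cite{Se72}. For motives of higher weight there is no such general description.

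In this paper we find all rational exceptions for the Dwork family of prime power degree, taking for $\ell$ the prime dividing the degree.

We first introduce some notation. Let $p\ge5$ be a prime and let $N=p^k$ with $k\ge1$. For $\psi\in K$ with $\psi^N\ne1$, the equation
\begin{equation}\label{dwork}
X_\psi:\ X_1^N+\cdots+X_N^N-N\psi X_1\cdots X_N=0
\end{equation}
defines a smooth Calabi--Yau hypersurface in $\mathbb P^{N-1}$. The group
$$A=\{(\xi_i)\in\mu_N^N\mid \xi_1\cdots\xi_N=1\}/\mu_N$$
acts on $X_{\psi,\bQ}$. Put
$$H_{\psi,\ell}=H^{N-2}_{\rm et}(X_{\psi,\bQ},\Q_\ell),\qquad V_{\psi,\ell}=H_{\psi,\ell}^A .$$
The space $V_{\psi,\ell}$ is symplectic of dimension $N-1$, and is the realization of the mirror motive.

Let $U=\Spec K[x,(x^N-1)^{-1}]$ be the base of the family. The group $\pi_1(U,\psi)$ acts on $H_{\psi,\ell}$. Its restriction along the section defined by $\psi$ is the Galois representation
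$$\rho_{\psi,\ell}:G_K\lra\GL(H_{\psi,\ell}).$$
Let $\Gamma_\ell$ be the image of $\pi_1(U_{\bQ},\psi)$. We write $\bM_\ell$ and $\bG_{\psi,\ell}$ for the Zariski closures of $\Gamma_\ell$ and $\im(\rho_{\psi,\ell})$, and we say that $\psi$ is \emph{$\ell$-generic} if $\bM_\ell\subset\bG_{\psi,\ell}$. By Lemma \ref{open} and Proposition \ref{prop-p}, this holds if and only if $\im(\rho_{\psi,\ell})$ has finite index in the image of $\pi_1(U,\psi)$. We denote the $n$-th cyclotomic polynomial by $\Phi_n$.

\begin{thm}\label{main}$($Theorems \ref{overK} and \ref{overQ}$)$
\begin{enumerate}
\item A rational number $\psi\ne1$ is $p$-generic if and only if $\psi\ne0,-1$.
\item Let $K$ be linearly disjoint from $\Q(\mu_{pN})$ and let $\psi\in U(K)$. Suppose that for each $1\le i\le k$ there is a finite place $v_i\nmid p$ with $m_i:=\ord_{v_i}\Phi_{p^i}(\psi)>0$. Then $\psi$ is $p$-generic.
\item If moreover every $m_i$ is prime to $p$, then $\im(\rho_{\psi,p})$ contains the closed commutator subgroup of $\Gamma_p$. The index of this subgroup in $\Gamma_p$ is finite and depends only on $N$.
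\end{enumerate}
\end{thm}

The theorem concerns the whole of $H_{\psi,p}$, with no condition on the Hodge numbers of its constituents. It has the following consequences for the semisimplicity conjecture of Grothendieck and Serre and for the Tate conjecture. A \emph{Tate class} will mean a class in some $H^{2j}(-,\Q_\ell(j))$ which is fixed by an open subgroup of $G_K$.

\begin{thm}\label{main-tate}$($Theorem \ref{tate}$)$
Let $\psi\in\Q\setminus\{0,\pm1\}$, and take coefficients in $\Q_p$.
\begin{enumerate}
\item The representation $H_{\psi,p}$ is semisimple. Every Tate class on a power of $X_\psi$ is a linear combination of Hodge classes.
\item The image of $G_\Q$ in $\GSp(V_{\psi,p})$ is open, and the Tate classes in all tensor powers of $V_{\psi,p}$ are algebraic.
\item If $N=p$, the Tate conjecture holds for $X_\psi\times X_\psi$.
\item If $N=5$, the Tate conjecture holds for every power of $X_\psi$.
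\end{enumerate}
\end{thm}

Our starting point was the work of Tsuzuki and Yamauchi \cite{TY} on the case $N=5$. They identified the mod $2$ image of $V_{\psi,2}$ with the Galois group of
$$f_\psi(x)=4x^5-5\psi x^4+1$$
whenever this trinomial is irreducible, and they used this to prove residual automorphy. Earlier, Fit\'e, Kedlaya and Sutherland \cite{FKS} had searched the quintic pencil for exceptional Sato--Tate groups and found none apart from the Fermat fibre. Their data suggested that the group is always ${\rm USp}(4)$, but left open the possibility of exceptions of large height \cite[Remark 7.4]{FKS}. We show that there are none over $\Q$.

\begin{thm}\label{main-quintic}$($Theorems \ref{quintic} and \ref{quintic-all}$)$
Let $N=5$ and $\psi\in\Q\setminus\{0,1\}$.
\begin{enumerate}
\item The image of $G_\Q$ in $\GSp(V_{\psi,\ell})\simeq\GSp_4(\Q_\ell)$ is open for every $\ell\ge5$, and it contains $\Sp_4(\Z_\ell)$ for all but finitely many $\ell$. In particular, the Sato--Tate group of the mirror motive is ${\rm USp}(4)$.
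\item If $\psi\ne-1$, then $\psi$ is $\ell$-generic for every $\ell\ge5$. The Tate conjecture with coefficients in $\Q_\ell$ then holds for all powers of $X_\psi$.
\end{enumerate}
\end{thm}

Two recent preprints allow one to include $\ell=2,3$; see Remark \ref{small}.

Let us describe the proof of Theorem \ref{main}. If $\psi$ is congruent to $\zeta\in\mu_N$ at a place not above $p$, then inertia at that place acts through a power of a conjugate of the local monodromy at $\zeta$. Usually this says little, because the conjugating element is unknown. At the prime $p$, however, the group $\Gamma_p$ is pro-$p$, and a system of generators of a pro-$p$ group remains one when each member is conjugated arbitrarily. The unknown power does no harm either, since the local monodromy is unipotent.

One prime factor of $\Phi_{p^i}(\psi)$ takes care of all primitive $p^i$-th roots of unity. This leaves the point $\zeta=1$, which $\psi$ need not meet at any prime. We deal with it by repeating the argument on each layer of a Kummer tower ramified at $1$ and $\infty$. Along this tower the missing generator tends to the identity.

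The description of specialized inertia goes back to Grothendieck; see \cite{Be} for finite covers. Dettweiler and Katz used it at two primes to produce motives of type $G_2$ \cite[Appendix]{DR}. That kind of argument readily treats the summand $V_{\psi,\ell}$ when a prime other than $p$ divides the denominator of $\psi$, since one then has a regular unipotent element as well as a transvection.

The closest earlier work is that of Yelton \cite{Ye}, following Hall \cite{Ha}. For hyperelliptic curves $y^2=f(x)(x-\lambda)$ with $f$ irreducible, he obtains an open $2$-adic image from Galois conjugate transvections at one prime dividing $f(\lambda)$. Theorem \ref{crit} extends this mechanism to all local systems with pro-$p$ monodromy and unipotent local monodromies on a punctured line. Frattini arguments for pro-$p$ fundamental groups also occur in Hoshi's study of monodromically full curves \cite{Ho}. The additional ingredients here are the Kummer tower of Theorem \ref{tower} and the fact that the whole cohomology of the Dwork family falls under the method.

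\begin{rmk}
Several natural questions are not answered here. We prove no automorphy statement; see \cite{Ya} for progress on that question since \cite{TY}. We do not prove Sato--Tate equidistribution, nor that the Mumford--Tate group of $X_\psi$ is the generic one. For $N>5$ we treat only $\ell=p$. The finite set of primes excluded in Theorem \ref{main-quintic}$(1)$ may depend on $\psi$.
\end{rmk}

Section \ref{sec-groups} collects three facts on groups. Section \ref{sec-lines} proves the specialization theorems for arbitrary local systems. In Section \ref{sec-modp} we check that they apply to the Dwork family, and in Section \ref{sec-global} we prove Theorem \ref{main}. Sections \ref{sec-tate} and \ref{sec-quintic} contain the applications, and Section \ref{sec-variant} treats the twisted family. A reader interested only in Theorem \ref{main} may stop after Section \ref{sec-global}.

\section{Pro-$p$ groups and algebraic groups}\label{sec-groups}
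Generation of profinite groups is always meant topologically. The first lemma is a form of Burnside's basis theorem.

\begin{lem}\label{burnside}
Let $\Pi$ be a pro-$p$ group generated by $\gamma_1,\ldots,\gamma_r$. A closed subgroup which contains a conjugate of each $\gamma_i$ is equal to $\Pi$.
\end{lem}
\begin{proof}
A proper closed subgroup lies in a maximal open subgroup, and such a subgroup is normal. If it contained a conjugate of each $\gamma_i$, it would contain each $\gamma_i$.
\end{proof}

\begin{lem}\label{unip}
Let $u\in\GL_n(\Q_p)$ be unipotent and let $m\ge1$. An algebraic subgroup containing $u^m$ contains $u$.
\end{lem}
\begin{proof}
The polynomial map $s\mapsto\exp(s\log u)$ sends $m\Z$ into the subgroup. Hence it sends the whole affine line into it.
\end{proof}

\begin{lem}\label{open}
Let $\Delta$ be a compact subgroup of $\GL_n(\Q_\ell)$ whose Zariski closure $\bG$ contains a connected semisimple group $\bM$. Then $\Delta$ contains an open subgroup of $\bM(\Q_\ell)$.
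\end{lem}
\begin{proof}
The Lie algebra of $\bG$ is the algebraic hull of that of $\Delta$, so the two have the same derived algebra \cite[Corollary 7.9]{Bo}. This derived algebra contains $[{\rm Lie}\,\bM,{\rm Lie}\,\bM]={\rm Lie}\,\bM$.
\end{proof}

\section{$p$-adic Galois representations on punctured lines}\label{sec-lines}
In this section $p$ is any odd prime and $K$ is any number field.

\subsection{The setting}
Let $f\in K[x]$ be monic and separable, and put $U=\Spec K[x,1/f]$. Let $\cF$ be a lisse $\Q_p$-sheaf on $U$ and let $\psi\in U(K)$. We write $\rho$ for the representation of $\pi_1(U,\psi)$ on the stalk of $\cF$ at $\psi$, and $\rho_\psi$ for the resulting representation of $G_K$. Put $\Gamma=\rho(\pi_1(U_{\bQ},\psi))$. Let $\bM$ and $\bG_\psi$ be the Zariski closures of $\Gamma$ and $\im(\rho_\psi)$. Throughout this section we assume:
\begin{itemize}
\item[(P)] $\Gamma$ is a pro-$p$ group;
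\item[(U)] the geometric local monodromy of $\cF$ at every root of $f$ is unipotent.
\end{itemize}
There is no assumption at $\infty$.

Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(U_{\bQ},\psi)$. By (P), $\rho$ induces a surjection $\Pi\to\Gamma$. The inertia subgroups of $\Pi$ at a root $c$ of $f$ form one conjugacy class of procyclic subgroups. A generator of any of them will be called a \emph{loop at $c$}. By Riemann's existence theorem, some choice of one loop at each root generates $\Pi$. Lemma \ref{burnside} therefore gives:
\begin{equation}\label{anyloops}
\text{every choice of one loop at each root of $f$ generates $\Pi$.}
\end{equation}

For a finite place $v$, let $\cO_{(v)}\subset K$ be its valuation ring.

\begin{dfn}
A finite place $v\nmid p$ is good if $f\in\cO_{(v)}[x]$, the discriminant of $f$ is a unit at $v$, and $\cF$ extends to a lisse sheaf on $\Spec\cO_{(v)}[x,1/f]$. Let $g$ be a monic irreducible factor of $f$ over $K$. We say that $\psi$ meets $g$ with multiplicity $m$ if $m=\ord_v\,g(\psi)>0$ for some good place $v$.
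\end{dfn}

\subsection{Specialization of inertia}
The following statement is standard. We include a proof because it is essential that the conjugation takes place inside the geometric fundamental group.

\begin{prop}\label{inertia}
Suppose that $\psi$ meets $g$ with multiplicity $m$. Then for every root $c$ of $g$ there is a loop $\gamma$ at $c$ such that $\rho(\gamma)^m\in\im(\rho_\psi)$. Consequently $\rho(\gamma)\in\bG_\psi$. If $p\nmid m$, then $\rho(\gamma)\in\im(\rho_\psi)$.
\end{prop}
\begin{proof}
Let $v$ be a good place with $\ord_v\,g(\psi)=m$. Choose a place $\bar v$ of $\bQ$ above $v$, with inertia group $I\subset G_K$. Let $R\subset\bQ$ be the corresponding strict henselization of $\cO_{(v)}$. Its fraction field is $F=\bQ^I$. The roots of $f$ lie in $R$ and are distinct modulo $\bar v$. So exactly one root $c'$ of $g$ is congruent to $\psi$, and $\ord_{\bar v}(\psi-c')=m$. As $G_K$ fixes $\psi$ and permutes the roots of $g$ transitively, we may choose $\bar v$ so that $c'=c$.

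Put $U_R=\Spec R[x,1/f]$. The actions of $I$ and of $\pi_1(U_{\bQ},\psi)$ on the stalk both factor through $\pi_1(U_R,\psi)$. We claim that
\begin{equation}\label{surj}
\pi_1(U_{\bQ},\psi)\lra\pi_1(U_R,\psi)
\end{equation}
is surjective. Let $Y$ be a connected finite \'etale cover of $U_R$. It is normal, so $Y_F$ is connected. The residue field of $R$ is infinite, so $U_R$ has an $R$-point. This point lifts to $Y$ because $R$ is strictly henselian. Thus $Y_F$ has a rational point and is geometrically connected, which proves the claim.

Put $z=x-c$. Let $B$ be the henselization of $R[x]$ at the closed point $z=0$ of the special fibre. The divisor $z=0$ is regular and its generic point has characteristic zero. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, the connected finite \'etale covers of $\Spec B[1/z]$ are obtained by extracting roots of $z$ of order prime to the residue characteristic $r$ of $v$. Hence the fundamental group of $\Spec B[1/z]$ is
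$$T=\prod_{q\ne r}\Z_q(1).$$

The local homomorphism $B\to R$ with $z\mapsto\psi-c$ defines a point $\Spec F\to\Spec B[1/z]$ lying over $\psi$. The induced map $I\to T$ is the Kummer character of $\psi-c$, whose image is $mT$. Let $J$ be the image of $T$ in $\pi_1(U_R,\psi)$, formed with this base point. Then $J$ is procyclic, and $I$ maps onto the subgroup of $m$-th powers in $J$.

On the other hand, the map $B\to R[[z]]\to\bQ[[z]]$ induces a surjection from the Galois group of $\bQ((z))$ onto $T$. Hence $J$ is conjugate in $\pi_1(U_R,\psi)$ to the image of an inertia subgroup of $\pi_1(U_{\bQ},\psi)$ at $c$. Since (\ref{surj}) is surjective, $J$ is itself the image of such a subgroup. A generator of that subgroup gives the required loop $\gamma$.

We have $\rho(\gamma)\in\bG_\psi$ by (U) and Lemma \ref{unip}. If $p\nmid m$, then $\gamma$ lies in the closed subgroup generated by $\gamma^m$.
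\end{proof}

\begin{thm}\label{crit}
If $\psi$ meets every irreducible factor of $f$, then $\bM\subset\bG_\psi$. If it meets each of them with multiplicity prime to $p$, then $\Gamma\subset\im(\rho_\psi)$.
\end{thm}
\begin{proof}
Combine Proposition \ref{inertia} with (\ref{anyloops}).
\end{proof}

\subsection{A Kummer tower}
We now allow one rational root which is not met.

\begin{thm}\label{tower}
Let $c_0\in K$ be a root of $f$. Suppose that every monic irreducible factor $g\ne x-c_0$ of $f$ satisfies the following conditions:
\begin{enumerate}
\item $\psi$ meets $g$;
\item for a root $c$ of $g$, the element $(c-c_0)/(\psi-c_0)$ is not a $p$-th power in $K(c)$.
\end{enumerate}
Then $[\bM,\bM]\subset\bG_\psi$. If the multiplicities in $(1)$ are prime to $p$, then $\im(\rho_\psi)$ contains the closed commutator subgroup of $\Gamma$.
\end{thm}
\begin{proof}
For the first assertion, let $\Lambda\subset\Pi$ be the inverse image of $\bG_\psi(\Q_p)$. For the second, let $\Lambda$ be the inverse image of $\im(\rho_\psi)$. In both cases $\Lambda$ is a closed subgroup, and it suffices to show that it contains $[\Pi,\Pi]$.

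Put $\lambda=\psi-c_0$. For $n\ge1$, let $U_n\to U$ be the finite \'etale cover given by
$$x=c_0+\lambda w^{p^n}.$$
Then $U_n=\Spec K[w,1/f_n]$, where
$$f_n(w)=w\prod_{g\ne x-c_0}g_n(w),\qquad g_n(w)=\lambda^{-\deg g}\,g(c_0+\lambda w^{p^n}).$$
The rational point $w=1$ lies over $\psi$. The pullback of $\cF$ to $U_n$ satisfies (P) and (U), and its Galois representation at $w=1$ is again $\rho_\psi$.

We check that each $g_n$ is irreducible over $K$. A root of $g_n$ satisfies $w^{p^n}=(c-c_0)/\lambda$ for a root $c$ of $g$. Since $p$ is odd, condition (2) shows that this binomial equation is irreducible over $K(c)$. The root therefore has degree $p^n\deg g$ over $K$, as required.

Next let $v$ be a good place at which $\psi$ meets $g$. At a place above $v$, the number $\psi$ is congruent to a root of $f$ other than $c_0$. Hence $\lambda$ is a unit at $v$. The roots of $f_n$ are then integral and pairwise incongruent above $v$, and the cover extends to the integral models. So $v$ is good for $U_n$. Since $g_n(1)=\lambda^{-\deg g}g(\psi)$, the point $1$ meets $g_n$ with the same multiplicity.

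The covers $U_{n,\bQ}$ define a surjection $\kappa:\Pi\to\Z_p$. The maximal pro-$p$ quotient of $\pi_1(U_{n,\bQ},1)$ is $\Pi_n=\kappa^{-1}(p^n\Z_p)$. Fix a loop $\gamma_0\in\Pi$ at $c_0$. As the cover is totally ramified over $c_0$, the element $\gamma_0^{p^n}\in\Pi_n$ is a loop at $w=0$. By Proposition \ref{inertia} applied to $U_n$, the group $\Lambda\cap\Pi_n$ contains a loop at every other root of $f_n$. By (\ref{anyloops}) for $U_n$, we conclude that
\begin{equation}\label{layer}
\Pi_n\text{ is generated by }\Lambda\cap\Pi_n\text{ and }\gamma_0^{p^n}.
\end{equation}

Let $\Omega$ be an open normal subgroup of $\Pi$. For large $n$ we have $\gamma_0^{p^n}\in\Omega$, so (\ref{layer}) gives
$${\rm Ker}(\kappa)\subset\Pi_n\subset\Lambda\Omega .$$
Since $\Lambda$ is closed, it is the intersection of the groups $\Lambda\Omega$. Hence $\Lambda\supset{\rm Ker}(\kappa)\supset[\Pi,\Pi]$.
\end{proof}

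\section{Mod $p$ computations}\label{sec-modp}
We return to the family (\ref{dwork}), so that $f=x^N-1$. Let $\cH$ be the local system on $U(\C)$ formed by the spaces $H^{N-2}(X_x(\C),\C)$. Since $N-2$ is odd, all of this cohomology is primitive.

\subsection{The hypergeometric decomposition}
The characters of $A$ are indexed by the vectors $e=(e_i)\in(\Z/N\Z)^N$ with $\sum e_i=0$, taken modulo $(1,\ldots,1)$. Accordingly $\cH=\bigoplus_e\cH_e$. Let $S(e)\subset\Z/N\Z$ be the set of entries of $e$. For a primitive $N$-th root of unity $\zeta$, put
$$P_e(T)=\prod_{s\notin S(e)}(T-\zeta^s),\qquad
Q_e(T)=\frac{\prod_{i=1}^N(T-\zeta^{e_i})}{\prod_{s\in S(e)}(T-\zeta^s)} .$$
These are coprime polynomials of the same degree $n_e=N-\#S(e)$.

We recall Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{BH}. If $n_e>0$, there is a unique local system $\cL_e$ of rank $n_e$ on $\C\setminus\{0,1\}$ with the following properties:
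\begin{itemize}
\item the monodromy at $0$ has characteristic polynomial $P_e$;
\item the inverse of the monodromy at $\infty$ has characteristic polynomial $Q_e$;
\item the monodromy at $1$ is a pseudo-reflection.
\end{itemize}
It is irreducible. In a suitable basis, its monodromy group is generated by the companion matrices of $P_e$ and $Q_e$.

We use the following theorem of Katz. The choice of $\zeta$ absorbs the sign conventions.

\begin{thm}\label{katz}$($\cite[Lemma 3.1 and Theorem 5.3]{Ka}$)$
The local system $\cH_e$ has rank $n_e$. If $n_e>0$, its restriction to $U(\C)\setminus\{0\}$ is the pullback of $\cL_e$ under $x\mapsto x^N$.
\end{thm}

\begin{prop}\label{prop-p}
The group $\Gamma_p$ is pro-$p$, and the local monodromy of $\cH$ at each point of $\mu_N$ is unipotent. For every $\ell$, the group $\bM_\ell$ is connected and semisimple.
\end{prop}
\begin{proof}
The companion matrices of $P_e$ and $Q_e$ lie in $\GL_{n_e}(\Z_p[\zeta])$. Since $N$ is a power of $p$, the element $1-\zeta$ generates the maximal ideal of $\Z_p[\zeta]$, and
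$$P_e(T)\equiv Q_e(T)\equiv(T-1)^{n_e}\pmod{1-\zeta}.$$
So the two matrices have the same reduction, which is unipotent. The group they generate therefore lies in the inverse image of a cyclic $p$-subgroup of $\GL_{n_e}(\F_p)$, and this inverse image is pro-$p$. The fundamental group of $U(\C)\setminus\{0\}$ surjects onto that of $U(\C)$. By Theorem \ref{katz} and the comparison of \'etale with singular cohomology, $\Gamma_p$ embeds in a finite product of pro-$p$ groups.

As $N$ is odd and $\sum e_i=0$, we have $P_e(0)=Q_e(0)$. The pseudo-reflection at $1$ thus has determinant $1$, and so it is unipotent.

Each $\cH_e$ is semisimple, being the pullback of an irreducible local system under a finite Galois cover. Hence $\bM_\ell$ is reductive. It is the Zariski closure of a group generated by unipotent elements, so it is connected and semisimple.
\end{proof}

\subsection{Coincidences between eigenspaces}
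\begin{lem}\label{coinc}
Let $n_e,n_{e'}>0$.
\begin{enumerate}
\item If $p\nmid n_e$, then $\cH_e$ is irreducible.
\item If ${\rm Hom}(\cH_e,\cH_{e'})\ne0$, then $e'$ is a permutation of $e+(s,\ldots,s)$ for some $s\in\Z/N\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Decomposing under the group of the cover $x\mapsto x^N$ gives
$${\rm Hom}(\cH_e,\cH_{e'})=\bigoplus_\chi{\rm Hom}(\cL_e\otimes\chi,\cL_{e'}),$$
where $\chi$ runs over the rank one local systems on $\C^\times$ of order dividing $N$.

If $\cL_e\otimes\chi\simeq\cL_e$, then taking determinants gives $\chi^{n_e}=1$. When $p\nmid n_e$ this forces $\chi=1$. So the semisimple local system $\cH_e$ has only scalar endomorphisms, which proves (1).

Twisting by $\chi$ multiplies all roots of $P_e$ and $Q_e$ by the same root of unity $\zeta^s$. The pair $(P_e,Q_e)$ determines $e$ up to permutation, since
$$\prod_i(T-\zeta^{e_i})=(T^N-1)\,Q_e(T)/P_e(T).$$
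This proves (2).
\end{proof}

\section{Global monodromy}\label{sec-global}
The family (\ref{dwork}) is smooth and projective over $\Spec\Z[1/p][x,(x^N-1)^{-1}]$. By Proposition \ref{prop-p}, its $p$-adic cohomology sheaf in degree $N-2$ satisfies (P) and (U). Every finite place not above $p$ is good for this sheaf.

\subsection{The generic fibres}
\begin{thm}\label{overK}
Assertions $(2)$ and $(3)$ of Theorem \ref{main} hold.
\end{thm}
\begin{proof}
We apply Theorem \ref{tower} with $c_0=1$. By the assumption on $K$, the other irreducible factors of $x^N-1$ are the polynomials $\Phi_{p^i}$ with $1\le i\le k$. By hypothesis $\psi$ meets each of them.

Let $\xi$ be a primitive $p^i$-th root of unity and put $\beta=(\xi-1)/(\psi-1)$. There is $\sigma\in{\rm Gal}(K(\xi)/K)$ with $\sigma(\xi)=\xi^{-1}$, and
$$\frac{\beta}{\sigma(\beta)}=\frac{\xi-1}{\xi^{-1}-1}=-\xi .$$
If $\beta$ were a $p$-th power in $K(\xi)$, then $\xi$ would be one as well. This is impossible, because $[K(\mu_{p^{i+1}}):K(\mu_{p^i})]=p$. So condition (2) of Theorem \ref{tower} holds.

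Since $\bM_p$ is connected and semisimple, we obtain $\bM_p=[\bM_p,\bM_p]\subset\bG_{\psi,p}$. If the $m_i$ are prime to $p$, then $\im(\rho_{\psi,p})$ contains the closed commutator subgroup of $\Gamma_p$. This subgroup is Zariski dense in $\bM_p$, so it is open in $\Gamma_p$ by Lemma \ref{open}. Its index depends only on $N$, because $\Gamma_p$ is independent of the base point up to isomorphism.
\end{proof}

\begin{rmk}
For a given $K$ as above, the parameters violating the hypothesis form an effectively computable finite set. Indeed, suppose that $\Phi_{p^i}(\psi)$ has no zero outside $p$. Then the ratios $(\psi-\xi)/(\psi-\xi')$, for primitive $p^i$-th roots of unity $\xi,\xi'$, are units outside $p$. Three such roots give an $S$-unit equation, to which Baker's method applies.
\end{rmk}

\subsection{Rational parameters}
\begin{lem}\label{prime}
Let $\psi\in\Q\setminus\{0,\pm1\}$ and $i\ge1$. Then $\ord_r\,\Phi_{p^i}(\psi)>0$ for some prime $r\ne p$.
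\end{lem}
\begin{proof}
Write $\psi^{p^{i-1}}=a/b$ in lowest terms and put $h=\max(|a|,|b|)\ge2$. Then
$$\Phi_{p^i}(\psi)=\frac{D}{b^{p-1}},\qquad D=\frac{a^p-b^p}{a-b},$$
and $D$ is prime to $b$. If $p\mid D$, then $a\equiv b\pmod p$ and $D\equiv pa^{p-1}\pmod{p^2}$. Hence $p^2\nmid D$.

If $ab>0$, then $D\ge h^{p-1}$. If $ab<0$, then
$$D=\frac{|a|^p+|b|^p}{|a|+|b|}>\frac{h^{p-1}}2 .$$
In both cases $D>2^{p-2}>p$. So $D$ has a prime factor other than $p$.
\end{proof}

\begin{prop}\label{special}
The parameters $0$ and $-1$ are not $\ell$-generic for any $\ell$.
\end{prop}
\begin{proof}
Put $L=\Q(\mu_N)$ and extend coefficients to $\bQ_\ell$. The group $\mu_N^N$ acts on the Fermat hypersurface $X_0$, and its eigenspaces in $H_{0,\ell}$ have dimension at most one \cite[\S7]{De82}. So $G_L$ acts on $H_{0,\ell}$ through a sum of characters, and $\bG_{0,\ell}^\circ$ is a torus. It cannot contain the non-trivial semisimple group $\bM_\ell$.

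For $\psi=-1$ we use the involution $\iota(x)=1/x$. Let $e$ be obtained from the list of all elements of $\Z/N\Z$ by replacing $1,-1$ with $2,-2$. Let $e'$ be obtained from the same list by replacing $2,-2$ with $1,-1$. Then $n_e=n_{e'}=2$, and
$$P_e=Q_{e'}=(T-\zeta)(T-\zeta^{-1}),\qquad Q_e=P_{e'}=(T-\zeta^2)(T-\zeta^{-2}).$$
By the uniqueness in Levelt's theorem, $\iota^*\cH_{e'}\simeq\cH_e$ on $U(\C)\setminus\{0\}$. Both are irreducible by Lemma \ref{coinc}. So the corresponding $\ell$-adic sheaves on $U_L\setminus\{0\}$ differ by a character of $G_L$.

Since $\iota$ fixes $-1$, the $e$-part and the $e'$-part of $H_{-1,\ell}$ are twists of each other. Thus the function ${\rm tr}^2/\det$ takes the same value on these two parts for every element of $\bG_{-1,\ell}^\circ$.

Suppose that $\bM_\ell\subset\bG_{-1,\ell}$. On $\bM_\ell$ both determinants are $1$, so the two traces have equal squares. Since $\bM_\ell$ is connected, the traces are equal, and hence $\cH_e\simeq\cH_{e'}$. By Lemma \ref{coinc}, we have $\{s+1,s-1\}=\{2,-2\}$ in $\Z/N\Z$ for some $s$. Adding the elements gives $s=0$. Then $1=\pm2$, which is false for $N\ge5$.
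\end{proof}

\begin{thm}\label{overQ}
A rational number $\psi\ne1$ is $p$-generic if and only if $\psi\ne0,-1$.
\end{thm}
\begin{proof}
Combine Theorem \ref{overK}, Lemma \ref{prime} and Proposition \ref{special}.
\end{proof}

\section{Tate classes}\label{sec-tate}
Theorem \ref{main-tate} follows from Theorem \ref{overQ} and the next result.

\begin{thm}\label{tate}
Let $K$ be a number field and let $\psi\in U(K)$ be $\ell$-generic. Then assertions $(1)$--$(4)$ of Theorem \ref{main-tate} hold for $X_\psi$ over $K$, with $\Q_\ell$ in place of $\Q_p$.
\end{thm}
\begin{proof}
Write $H=H_{\psi,\ell}$, $V=V_{\psi,\ell}$ and $\bM=\bM_\ell$. Outside the middle degree, the cohomology of $X_\psi$ is spanned by powers of the hyperplane class. So the K\"unneth projector onto $H$ is algebraic, and it is enough to consider Tate classes in the spaces $H^{\otimes m}(j)$. Such a class is fixed by $\bG_{\psi,\ell}^\circ$ up to the twist, and hence it is fixed by $\bM$. We may extend coefficients to $\bQ_\ell$ when convenient.

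(1) Let $\bG$ be the Zariski closure of the image of $\pi_1(U,\psi)$. Since $\psi$ is generic, $\bG=\bM\,\bG_{\psi,\ell}=\bG_{\psi,\ell}$. Transporting the base point to $0$, we also have $\bG=\bM\,\bG_{0,\ell}$. We saw in the proof of Proposition \ref{special} that $\bG_{0,\ell}^\circ$ is a torus. Hence both $\bM$ and $\bG/\bM$ are reductive. So $\bG_{\psi,\ell}$ is reductive and $H$ is semisimple.

Let $\eta\in H^{\otimes m}(j)$ be a Tate class. It is fixed by the geometric fundamental group and by $G_L$ for some finite extension $L/K$. So it extends to a global section over $U_L$, and the value of this section at $0$ is a Tate class on $X_0^m$.

Tate classes on $X_0^m$ are combinations of Hodge classes. Indeed, Galois acts on the eigenlines of $H_{0,\ell}$ by Jacobi sum Hecke characters, whose infinity types are the Hodge types of the conjugate eigenlines \cite[\S7]{De82}. Hence a product of eigenlines consists of Tate classes only if all of its conjugates have type $(j,j)$.

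Finally, the monodromy invariants form a constant variation of rational Hodge structure \cite[4.1.2]{De71}. An invariant class which is a combination of Hodge classes at $0$ is therefore such a combination at $\psi$.

(2) The group $\bM$ maps onto $\Sp(V)$ by \cite[\S1]{HSBT}. The multiplier of $V$ is the $(2-N)$-th power of the cyclotomic character. Openness now follows from Lemma \ref{open}. The invariants of $\Sp(V)$ in $V^{\otimes m}$ are spanned by products of copies of the invariant class in $V\otimes V$. That class corresponds to the projector $|A|^{-1}\sum_{a\in A}a$ on $H$, which is algebraic.

(3) By Poincar\'e duality we must show that every element of ${\rm End}_{\bM}(H)$ is algebraic. Let $H_e$ be the $e$-part of $H\otimes\bQ_\ell$. Since $n_e<p$, every non-zero $H_e$ is irreducible under $\bM$ by Lemma \ref{coinc}. So ${\rm Hom}_{\bM}(H_e,H_{e'})$ has dimension at most one. If it is non-zero, the same lemma shows that a permutation of the coordinates maps $H_e$ onto $H_{e'}$. The projector onto $H_e$ lies in $\bQ_\ell[A]$. Hence ${\rm End}_{\bM}(H)$ is spanned by the automorphisms of $X_{\psi,\bQ}$ in $A\rtimes S_N$.

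(4) Let $N=5$. Up to permutation and translation, the vectors $e$ with $n_e>0$ are $0$ and
$$(0,0,0,1,4),\quad(0,0,0,2,3),\quad(0,1,1,4,4),\quad(0,2,2,3,3).$$
The last four give two-dimensional spaces $W_1,\ldots,W_4$. By Lemma \ref{coinc}, they are irreducible and pairwise non-isomorphic under $\bM$. Thus $\bM$ embeds in
\begin{equation}\label{product}
\Sp(V)\times\SL(W_1)\times\cdots\times\SL(W_4)
\end{equation}
and surjects onto each factor.

By Goursat's lemma for simple Lie algebras, a proper connected subgroup which surjects onto each factor must link two factors by an isomorphism of their Lie algebras. These would be two factors $\SL(W_i)$ and $\SL(W_j)$, and then $W_i\simeq W_j$ as representations of the subgroup. Hence $\bM$ is the whole group (\ref{product}).

Now $H$ is a sum of standard representations of the symplectic factors of (\ref{product}). By the first fundamental theorem of invariant theory, the invariants in $H^{\otimes m}$ are spanned by products of invariants in $H\otimes H$. Those are algebraic by (3).
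\end{proof}

\section{The quintic}\label{sec-quintic}
In this section $N=5$, $K=\Q$ and $\psi\ne0,1$. The representations $V_{\psi,\ell}$ form a compatible system with rational coefficients. It is pure of weight $3$ and has four distinct Hodge--Tate weights. Its multiplier is $\chi_\ell^{-3}$, where $\chi_\ell$ is the cyclotomic character. Let $\bG_\ell\subset\GSp(V_{\psi,\ell})$ be the Zariski closure of the image of $G_\Q$.

\subsection{One prime}
\begin{lem}\label{oneprime}
There is a prime $\ell_0$ with $\bG_{\ell_0}=\GSp_4$.
\end{lem}
\begin{proof}
For $\psi\ne-1$ we take $\ell_0=5$, by Theorem \ref{main-tate}. For $\psi=-1$ we show that $\ell_0=2$ works.

The reciprocal polynomial of $f_{-1}$ is $x^5+5x+4$, which has discriminant $2^95^5$. It is irreducible modulo $3$. Modulo $7$ it has no root and its discriminant is a non-square, so it has irreducible factors of degrees $2$ and $3$. Its Galois group is therefore $S_5$. Apply \cite[Theorem 1.1]{TY} over $\Q$ and over $\Q(\sqrt{10})$. It shows that the mod $2$ image of $V_{-1,2}$ is $S_5$, and that the subgroup $A_5$ acts absolutely irreducibly.

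In particular $V_{-1,2}$ is absolutely irreducible. The group $\bG_2^\circ$ contains the image of the Hodge--Tate cocharacter, so its irreducible constituents on $V_{-1,2}\otimes\bQ_2$ are pairwise non-isomorphic. There are at most four of them, and so $G_\Q$ permutes them through a solvable quotient. The kernel of this action has mod $2$ image containing $A_5$, and hence acts absolutely irreducibly. It follows that $\bG_2^\circ$ is absolutely irreducible.

The derived group $\bD$ of $\bG_2^\circ$ is then either $\Sp_4$ or a form of $\SL_2$ acting by ${\rm Sym}^3$. In the second case the image of $G_\Q$ acts on the three-dimensional $\Q_2$-vector space ${\rm Lie}\,\bD$, and the kernel consists of scalars. Compact subgroups of $\GL_3(\Q_2)$ and of $\Q_2^\times$ have order prime to $5$. This contradicts the existence of the quotient $S_5$. So $\bD=\Sp_4$ and $\bG_2=\GSp_4$.
\end{proof}

\subsection{Other primes}
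We use the following known results.
\begin{itemize}
\item[(a)] In a compatible system, the component group of $\bG_\ell$ and the rank of its reductive quotient do not depend on $\ell$. This is due to Serre; see \cite[Propositions 6.12 and 6.14]{LP}.
\item[(b)] Let $\ell\ge5$. Suppose that a continuous representation $G_\Q\to\GL_2(\bQ_\ell)$ is irreducible, odd, unramified almost everywhere, and de Rham at $\ell$ with distinct Hodge--Tate weights. Then it is a Tate twist of the representation attached to a newform \cite[Theorem 1.0.4]{Pan}.
\item[(c)] A pure, regular, odd, essentially self-dual weakly compatible system over $\Q$ is potentially automorphic and strictly compatible \cite[Theorem 2.1 and Corollary 2.2]{PT}.
\item[(d)] Take a four-dimensional strictly compatible system over $\Q$ with distinct Hodge--Tate weights. Suppose that one member has algebraic monodromy group $\GSp_4$ and odd multiplier. Then for almost all $\ell$ the residual image contains a conjugate of $\Sp_4(\F_\ell)$ \cite{Hui}.
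\end{itemize}

\begin{thm}\label{quintic}
Assertion $(1)$ of Theorem \ref{main-quintic} holds.
\end{thm}
\begin{proof}
By Lemma \ref{oneprime} and (a), every $\bG_\ell$ is connected and its reductive quotient has rank $3$. Let $\ell\ge5$, and suppose that $V_{\psi,\ell}\otimes\bQ_\ell$ is reducible.

A Hodge--Tate character of $G_\Q$ is a power of $\chi_\ell$ times a character of finite order, so it has even weight. Hence there is no one-dimensional constituent, and there are two constituents $W,W'$ of dimension two. Their determinants have weight $6$. Since $\bG_\ell$ is connected, both determinants are equal to $\chi_\ell^{-3}$. Thus $W$ and $W'$ are odd, and by (b) they are attached to newforms. By Chebotarev's density theorem, $V_{\psi,\ell_0}\otimes\bQ_{\ell_0}$ is then reducible, which is a contradiction.

So $\bG_\ell$ is absolutely irreducible. Its derived group is $\Sp_4$, since the other possibility ${\rm Sym}^3\SL_2$ is excluded by the rank. The image is open by Lemma \ref{open}. The Sato--Tate group is by definition a maximal compact subgroup of the complex points of $\bG_\ell\cap\Sp_4$, so it is ${\rm USp}(4)$.

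For large $\ell$, the lattice $H^3_{\rm et}(X_{\psi,\bQ},\Z_\ell)^A$ is self-dual, so the image lies in $\GSp_4(\Z_\ell)$. By (c) and (d), its reduction contains $\Sp_4(\F_\ell)$ for almost all $\ell$. Its closed commutator subgroup is then a closed subgroup of $\Sp_4(\Z_\ell)$ which surjects onto $\Sp_4(\F_\ell)$. For $\ell\ge5$ such a subgroup is the whole group \cite[Lemme 1]{SeV}.
\end{proof}

\begin{thm}\label{quintic-all}
Assertion $(2)$ of Theorem \ref{main-quintic} holds.
\end{thm}
\begin{proof}
Let $\psi\ne0,\pm1$. By Theorem \ref{tate} it suffices to prove that $\psi$ is $\ell$-generic. We keep the notation $W_1,\ldots,W_4$ from the proof of that theorem. By the Lefschetz formula, each $W_i$ belongs to a compatible system over $\Q(\mu_5)$ with coefficients in $\Q(\mu_5)$. At the prime $5$, the Zariski closure of the Galois image contains the group (\ref{product}), by Theorem \ref{overQ}.

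Suppose that $\bG_{\psi,\ell}^\circ$ acts reducibly on $W_i$. Over a finite extension, the constituents of $W_i$ are then Hodge--Tate characters. These come from algebraic Hecke characters \cite[Chapter III]{Se68}. So the $5$-adic member of the system also becomes reducible over a finite extension, which is false.

Hence $\bG_{\psi,\ell}^\circ$ acts irreducibly on each $W_i$. It is therefore reductive. Using Theorem \ref{quintic} for the first factor, we see that its derived group $\bD$ is a subgroup of (\ref{product}) which surjects onto each factor.

Suppose that $\bD$ is a proper subgroup. As before, $W_i\simeq W_j$ under $\bD$ for some $i\ne j$. Then ${\rm tr}^2/\det$ agrees on $W_i$ and $W_j$ for almost all Frobenius elements over a finite extension. By compatibility and Chebotarev's density theorem, the same identity holds on the $5$-adic group (\ref{product}), which is absurd. So $\bD=\bM_\ell$.
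\end{proof}

\begin{rmk}\label{small}
In the assertions for a fixed $\ell$, the restriction $\ell\ge5$ enters only through {\rm (b)}. The preprints \cite{Zh} and \cite{OAI} state {\rm (b)} for $\ell=3$ and $\ell=2$, respectively. Granting them, Theorem \ref{main-quintic} holds for every prime $\ell$.
\end{rmk}

\section{A variant}\label{sec-variant}
Let $N=p^k$ again, and let $K$ be any number field. For $\psi,\phi\in K^\times$ with $\psi^N\ne\phi$, consider the smooth hypersurface
$$X_{\psi,\phi}:\ X_1^N+\cdots+X_{N-1}^N+\phi X_N^N-N\psi X_1\cdots X_N=0 .$$
For $N=5$ this is the twisted family of \cite[\S8]{TY}. Put $t=\phi/\psi^N$. Over $K(t^{1/N})$ the hypersurface becomes the Dwork hypersurface with parameter $t^{-1/N}$. When $t$ is not a $p$-th power, a single place of nodal reduction is enough, with no condition on $K$.

\begin{thm}\label{variant}
Suppose that $t$ is not a $p$-th power in $K$, and that $m=\ord_v(t-1)>0$ for some finite place $v\nmid p$. Then $t^{-1/N}$ is $p$-generic, and the conclusions of Theorem \ref{main-tate} hold for $X_{\psi,\phi}$ over $K$. If $p\nmid m$, the image of $G_K$ on $H^{N-2}_{\rm et}(X_{\psi,\phi,\bQ},\Q_p)$ contains the whole geometric monodromy group $\Gamma_p$.
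\end{thm}
\begin{proof}
Rescaling $X_N$ gives $X_{\psi,\phi}\simeq X_{1,t}$. Consider the family $X_{x,t}$ over the complement of the zeros of $f=x^N-t$. Over $\bQ$ it is isomorphic to the Dwork family, so (P) and (U) hold. Since $t$ is a unit at $v$, the place $v$ is good. The polynomial $f$ is irreducible over $K$, and the point $x=1$ meets it with multiplicity $m$. Now apply Theorem \ref{crit}, and then Theorem \ref{tate} over $K(t^{1/N})$.
\end{proof}

\subsection{An example}
Take $N=5$, $K=\Q$ and $(\psi,\phi)=(-4/5,-4)$. The associated trinomial is
$$4x^5-5\psi x^4+\phi=4(x^5+x^4-1).$$
It has the same splitting field as $x^5-x-1$, the polynomial considered in \cite[\S8.1]{TY}. We have
$$t=\frac{5^5}{2^8},\qquad t-1=\frac{19\cdot151}{2^8}.$$
So Theorem \ref{variant} applies with $v=19$ and $m=1$. The $5$-adic Galois image on the $204$-dimensional space $H^3$ contains $\Gamma_5$, which is open in a form of $\Sp_4\times\SL_2^4$. The Tate conjecture with $5$-adic coefficients holds for every power of this threefold.

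\end{document}
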